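% Claude. Autonomous unpublished manuscript
\input amstex
\magnification 1200
\documentstyle{amsppt}
\overfullrule=0pt

\topmatter
\title
Seven Trees in One Sheaf
\endtitle
\abstract
Blass proved that, if a bijection $P(T)\to Q(T)$ can be obtained from
a bijection $1+T^2\to T$ in intuitionistic type theory or set theory,
then the polynomials $P$ and $Q$ are equal in the semiring
$\Bbb N[X]/(X=1+X^2)$. We give a short proof of this theorem. The
classifying topos of the original proof is replaced by one sheaf of
tree-valued functions on a topological space. The global sections of
this sheaf are the finite trees, and compactness shows that a provable
bijection acts on them by finitely many substitution rules.
\endabstract
\endtopmatter
\document

\head
Introduction
\endhead

This paper concerns the main theorem of Blass's ``Seven Trees in One''
\cite{2, Theorem~4}. Lawvere \cite{11} had noticed that an isomorphism
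$T\cong1+T^2$ yields an isomorphism $T^7\cong T$. Blass traced this to
a computation in the semiring $\Bbb N[X]/(X=1+X^2)$. He then showed,
by analyzing a classifying topos, that constructive set theory
produces no isomorphisms between polynomials in $T$ beyond those that
such computations predict.

We prove this theorem in two steps. In Section~1, we show that a
bijection of finite trees forces an equation in the semiring if it and
its inverse extend to infinite trees by local formulas. In Section~2,
we obtain such extensions from a constructive existence proof, by
interpreting the proof in sheaves on a topological space. The only
result taken from the literature is the standard interpretation of
intuitionistic logic and set theory in such sheaves.

A {\sl tree\/} will be a possibly infinite set of finite words in the
letters ``left'' and ``right,'' closed under taking initial segments.
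We write $K$ for the set of all trees and $F$ for the set of finite
ones. Each tree is either the empty tree 0 or, for a unique pair of
trees $s$ and $t$, the tree $[s,t]$ with left subtree $s$ and right
subtree $t$. As a closed subset of the Cantor space of all sets of
words, $K$ is a compact Hausdorff space. The operation $[-,-]$ is
continuous, and so is the operation of taking the subtree at a given
word.

For a polynomial $P(X)=\sum_kc_kX^k\in\Bbb N[X]$, the space $P(K)$ is
the disjoint union, over all $k$, of $c_k$ copies of $K^k$. Its points
are tuples of trees, each {\sl tagged\/} with the copy that it belongs
to. The points of its subset $P(F)$ are called {\sl finite}. Every
tree is the limit of its finite truncations, and a finite tree is
determined by its words up to some length. Hence the finite points are
dense in $P(K)$, and each of them is isolated.

\head
1. Locally Explicit Bijections
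\endhead

As in \cite{2}, polynomials that are equal in $\Bbb N[X]/(X=1+X^2)$
are called {\sl algebraically equivalent}. All the combinatorics that
we need is in the following statement.

\proclaim{Theorem 1}
Let $h:P(F)\to Q(F)$ be a bijection. Suppose that $h$ and $h^{-1}$
extend to locally explicit functions $f:P(K)\to Q(K)$ and
$g:Q(K)\to P(K)$. Then $h$ is very explicit, and $P$ and $Q$ are
algebraically equivalent.
\endproclaim

We first define the two kinds of explicitness. A {\sl term\/} is an
expression built from variables and 0 by means of $[-,-]$, so the
terms without variables name the finite trees. A $P$-{\sl term\/} is a
tuple of terms, tagged like a point of $P(K)$. A term or $P$-term in
which no variable occurs twice is a {\sl pattern\/} or
$P$-{\sl pattern}. The {\sl cell\/} of a $P$-pattern is the set of its
instances in $P(K)$, that is, of the results of substituting arbitrary
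trees for its variables. The substituted trees can be read off from
the instance as subtrees. The variables are therefore continuous
functions on the cell, and we call them its {\sl coordinates}.

A bijection $P(F)\to Q(F)$ is {\sl very explicit\/} \cite{2} if it is
given by finitely many rules $p\mapsto q$ of the following sort. In
each rule, $p$ is a $P$-pattern and $q$ is a $Q$-pattern with the same
variables. Each point of $P(F)$ is an instance of the left side of
just one rule, and it is sent to the corresponding instance of the
right side.

For the local notion we use Blass's standard patterns. Let $S_0$
consist of a single variable, and let
$$
S_{n+1}=\{0\}\cup\{[p,q]: p,q\in S_n\}.
$$
Let $S_n(P)$ be the set of $P$-patterns with all components in $S_n$.
Here patterns are taken up to renaming of variables, and different
constituents of a pattern are given disjoint variables. The cells of
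the members of $S_n(P)$ are the {\sl standard cells of level\/} $n$.
By induction on $n$, two points share a standard cell of level $n$
just when they have the same tag and their corresponding components
contain the same words of length less than $n$. So the standard cells
of each level form a finite partition of $P(K)$, and those of all
levels together form a basis for its topology. Also by induction,
$S_{n+1}(P)$ is obtained from $S_n(P)$ by replacing every variable, in
all possible ways, by 0 or by $[y,z]$ with new variables $y$ and $z$.
This has the following consequence.

\smallskip
\noindent$(*)$\quad
{\sl If a function is given on a standard cell by a term in the
coordinates, then on each standard subcell of higher level it is given
by a term in the coordinates of that subcell, and the new term is not
a variable.}
\smallskip

A function from an open subset of $P(K)$ to $K$ (or to $Q(K)$) is
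{\sl locally explicit\/} if its domain is a union of standard cells on
each of which it is given by a term (or a $Q$-term) in the
coordinates. These terms may repeat or omit variables. Locally
explicit functions are continuous, and they take finite values at
finite points.

\demo{Proof of Theorem 1}
The continuous functions $f$ and $g$ are inverse to each other on
dense subsets, so they are inverse homeomorphisms. By compactness and
$(*)$, there is an $n$ such that, on the cell $C_p$ of each
$p\in S_n(P)$, the function $f$ is given by a $Q$-term $q_p$ in the
variables of $p$.

Each variable of $p$ occurs in $q_p$, because $f$ is one-to-one.
Suppose that a variable $x$ occurred twice. Then every point of
$f(C_p)$ would have equal subtrees at the two places where $x$ occurs.
Take a point of $f(C_p)$ that has an infinite tree $t$ at these
places, and replace just one of the two copies of $t$ by larger and
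larger finite truncations of $t$. The resulting points lie outside
$f(C_p)$ and converge to a point of $f(C_p)$. This is impossible, as
$f(C_p)$ is open. Thus $q_p$ is a $Q$-pattern with the same variables
as $p$, and the rules $p\mapsto q_p$ show that $h$ is very explicit.
Moreover, the cells $f(C_p)$ of the patterns $q_p$ partition $Q(K)$.

What remains is the counting argument of \cite{2, Theorem~3}, which we
include in condensed form. Give a pattern or tuple of patterns with
$l$ variables the {\sl weight\/} $X^l\in\Bbb N[X]/(X=1+X^2)$. The
total weight of $S_0$ is $X$, and if $S_m$ has total weight $X$ then
$S_{m+1}$ has total weight $1+X^2=X$. Hence, for every $m$, the sets
$S_m$, $S_m(P)$, and $S_m(Q)$ have total weights $X$, $P(X)$, and
$Q(X)$.

Say that an occurrence of 0 or of a variable in a term has
{\sl depth\/} $d$ if it is enclosed in $d$ pairs of brackets, and
choose $m$ greater than all the depths that occur in the $q_p$. In
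$q_p$, replace each variable, in all possible ways, by a member of
$S_{m-d}$, where $d$ is the depth of that variable. The results are
members of $S_m(Q)$ whose cells partition the cell of $q_p$. Their
total weight is the weight of $q_p$, since each $S_{m-d}$ has total
weight $X$. Because the cells of the $q_p$ partition $Q(K)$, each
member of $S_m(Q)$ arises exactly once as $p$ varies. Therefore
$$
Q(X)=\sum_{p\in S_n(P)}\text{weight}(q_p)
=\sum_{p\in S_n(P)}\text{weight}(p)=P(X)
$$
in $\Bbb N[X]/(X=1+X^2)$.
\qed\enddemo

Infinite trees have appeared in this subject before. Blass observes
that very explicit bijections act on them, and Filmus's exposition
\cite{3} replaces very explicit bijections with algorithms that also
work on infinite trees. There are related results for other equations
as well. Gates \cite{8} showed that, when $R\in\Bbb N[X]$ has a
non-zero constant term, $\Bbb N[X]/(X=R(X))$ is the semiring of
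isomorphism classes in the free distributive category on an object
$X\cong R(X)$. Fiore \cite{4} and Fiore and Leinster \cite{5} analyzed
these semirings further. We shall not need these results.

\head
2. A Topological Model
\endhead

Let $\Cal L$ be either of the theories considered in \cite{2}:
intuitionistic higher-order logic (local set theory) with natural
numbers and a ground type $T$, or intuitionistic Zermelo-Fraenkel set
theory with a constant $T$. In both cases, the one axiom about $T$
asserts the existence of a bijection $1+T^2\to T$. Blass also treats a
stronger theory $\Cal L'$. There the two components of the bijection
are named 0 and $[-,-]$, and one assumes the universal closure of
$t\neq x$ whenever $t$ is a term, other than $x$, in which the
variable $x$ occurs.

\proclaim{Theorem 2 (Blass)}
Let $P,Q\in\Bbb N[X]$. If $\Cal L$, or even $\Cal L'$, proves that a
bijection $P(T)\to Q(T)$ exists, then $P$ and $Q$ are algebraically
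equivalent, and there is a very explicit bijection $P(F)\to Q(F)$.
\endproclaim

Two remarks precede the proof. First, algebraic equivalence conversely
implies provability. Indeed, the pairs $(P,Q)$ for which $\Cal L$
proves $P(T)\cong Q(T)$ form a semiring congruence that contains
$(X,1+X^2)$.

Second, we state what we use from logic. For every topological space
$B$, the sheaves of sets on $B$ give a sound interpretation of
intuitionistic higher-order logic with natural numbers \cite{1, 7} and
of intuitionistic Zermelo-Fraenkel set theory \cite{6, 9}. The symbol
$T$ can be interpreted by any sheaf, and operations on $T$ by
morphisms of sheaves. Finite sums and products are interpreted by
those of sheaves. The assertion that a bijection exists between two
sheaves is true just when every point of $B$ has an open neighborhood
over which they are isomorphic. The universal closure of $t\neq x$ is
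true just when no sections over a non-empty open set satisfy $t=x$.

\demo{Proof of Theorem 2}
Form the disjoint union of the spaces $R(K)$ for all $R\in\Bbb N[X]$,
and let $B$ be obtained by adding one more point $o$. The open sets of
$B$ are the open subsets of the disjoint union and $B$ itself. Thus
$B$ is the only neighborhood of $o$. We count $B$ as one more standard
cell, having no coordinates. The standard cells then form a basis for
$B$, and the definition of ``locally explicit'' applies to functions
on any open subset of $B$. Put
$$
G(U)=\{\text{locally explicit functions }U\to K\}.
$$
By $(*)$, and because a term without variables can be used on any
cell, restrictions of locally explicit functions to open sets are
locally explicit. As the definition is local, $G$ is a sheaf. (In the
set-theoretic interpretation, $G$ is a set of sets of words, the truth
value of $w\in u$ being the open set $\{b:w\in u(b)\}$.)

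For any polynomial $R$, the sheaf $R(G)$ is the sheaf of locally
explicit functions into $R(K)$. Indeed, a section of $R(G)$ is locally
a tagged tuple of sections of $G$, and near any point these finitely
many sections are given by terms on a common standard cell. In
particular, since the only standard cell containing $o$ is $B$, the
global sections of $R(G)$ are the constant functions with values in
$R(F)$.

Applying 0 and $[-,-]$ pointwise gives a one-to-one morphism
$1+G^2\to G$. By $(*)$, every section of $G$ is locally given by a
term that is not a variable, hence by 0 or by a term $[s,t]$. So this
morphism is an isomorphism. Every non-empty open set contains a finite
point, where all sections have finite values, and no finite tree is a
proper subtree of itself. So the axioms $t\neq x$ hold too, and $G$ is
a model of $\Cal L'$.

By hypothesis and soundness, $P(G)$ and $Q(G)$ are isomorphic over a
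neighborhood of $o$, that is, over $B$. Let $\varphi:P(G)\to Q(G)$ be
an isomorphism. On global sections it is a bijection
$$
h:P(F)\to Q(F).
$$
The identity function $e$ of $P(K)$ is locally explicit, being given
by $p$ on the cell of each standard pattern $p$. So $e$ is a section
of $P(G)$ over the open set $P(K)\subseteq B$, and $f=\varphi(e)$ is a
locally explicit function $P(K)\to Q(K)$.

If $a\in P(F)$, then $\{a\}$ is open, and on this open set $e$ agrees
with the global section whose constant value is $a$. Since $\varphi$
commutes with restriction, $f(a)=h(a)$. Thus $f$ extends $h$. In the
same way, $\varphi^{-1}$ sends the identity function of $Q(K)$ to a
locally explicit extension of $h^{-1}$. Theorem~1 now gives both
conclusions.
\qed\enddemo

The plan of extracting a very explicit bijection from a sheaf model is
Blass's. His model is the generic one, which is presented as an
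associated sheaf, and most of his proof is spent finding out what its
sections are. This requires determining the finitely presented models
of a Horn theory and reconciling four descriptions of a Grothendieck
topology. The resulting rules must then be compared with an inverse
image along a point of the topos, a verification that \cite{2} omits.
None of these steps arises here. The sections of $G$ are known from
its definition, and the final comparison is the equation $f(a)=h(a)$
at an isolated point.

Adjoining the point $o$ is the topological form of Freyd's
construction for proving existence properties \cite{10}; Swan
\cite{12} also uses that construction to pass between internal and
actual isomorphisms. In the proof above, $o$ serves a second purpose.
It makes the global sections of $G$ exactly the finite trees, so that
the two functions $f$ and $g$ are tied to a single bijection $h$.

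\Refs

\ref\no1
\by J. L. Bell
\book Toposes and Local Set Theories
\bookinfo Oxford Logic Guides 14
\publ Clarendon Press
\publaddr Oxford
\yr1988
\endref

\ref\no2
\by A. Blass
\paper Seven trees in one
\jour J. Pure Appl. Alg.
\vol103
\yr1995
\pages1--21
\finalinfo arXiv:math/9405205
\endref

\ref\no3
\by Y. Filmus
\paper Seven trees in one
\paperinfo manuscript for a talk at the Toronto Student Seminar
\yr2009
\endref

\ref\no4
\by M. Fiore
\paper Isomorphisms of generic recursive polynomial types
\inbook Proceedings of the 31st ACM Symposium on Principles of
Programming Languages
\yr2004
\pages77--88
\endref

\ref\no5
\by M. Fiore and T. Leinster
\paper Objects of categories as complex numbers
\jour Adv. Math.
\vol190
\yr2005
\pages264--277
\endref

\ref\no6
\by M. P. Fourman
\paper Sheaf models for set theory
\jour J. Pure Appl. Alg.
\vol19
\yr1980
\pages91--101
\endref

\ref\no7
\by M. P. Fourman and D. S. Scott
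\paper Sheaves and logic
\inbook Applications of Sheaves
\bookinfo Lecture Notes in Mathematics 753
\publ Springer-Verlag
\yr1979
\pages302--401
\endref

\ref\no8
\by R. Gates
\paper On the generic solution to $P(X)\cong X$ in distributive
categories
\jour J. Pure Appl. Alg.
\vol125
\yr1998
\pages191--212
\endref

\ref\no9
\by R. J. Grayson
\paper Heyting-valued models for intuitionistic set theory
\inbook Applications of Sheaves
\bookinfo Lecture Notes in Mathematics 753
\publ Springer-Verlag
\yr1979
\pages402--414
\endref

\ref\no10
\by J. Lambek and P. J. Scott
\book Introduction to Higher Order Categorical Logic
\publ Cambridge University Press
\yr1986
\endref

\ref\no11
\by F. W. Lawvere
\paper Some thoughts on the future of category theory
\inbook Category Theory, Proceedings, Como 1990
\bookinfo Lecture Notes in Mathematics 1488
\publ Springer-Verlag
\yr1991
\pages1--13
\endref

\ref\no12
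\by A. W. Swan
\paper On dividing by two in constructive mathematics
\paperinfo arXiv:1804.04490
\yr2018
\endref

\endRefs
\enddocument
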